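# A short proof of the Dranishnikov–Levin non-embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dranishnikov and Levin proved that there is a free isometric $\mathbb Z$-action on a compact metric space that embeds in no cubical shift. They deduced this from a Borsuk–Ulam theorem for infinite products of spheres, which they proved non-constructively from the equivariant Sullivan conjecture. We prove both theorems by computing one Euler class in Morava K-theory. The computation amounts to summing a geometric series, and it gives an explicit example: $\prod_{i\ge1}S^{2p^{2i}-1}$, with the $i$-th sphere rotated through the angle $2\pi/p^i$.

## 1. Introduction

All maps are continuous. Fix a prime $p$, positive integers $n_1,n_2,\dots$, and a primitive $p^i$-th root of unity $\zeta_i$ for each $i\geq1$. Let $S_i$ be the unit sphere of $\mathbb C^{n_i}$, and put

$$X=\prod_{i\ge1}S_i,\qquad T(z_1,z_2,\dots)=(\zeta_1z_1,\zeta_2z_2,\dots).$$

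The space $X$ is compact, and $T$ preserves the metric $\sum_i2^{-i}\|z_i-z_i'\|$. The action is free, since $T^tz=z$ forces $p^i\mid t$ for all $i$. For a map $f$ defined on $X$, write

$$f^{\mathbb Z}(z)=\big(f(T^tz)\big)_{t\in\mathbb Z}.$$

We call this sequence *$r$-periodic* if $f(T^{t+r}z)=f(T^tz)$ for all $t$. In that case $f^{\mathbb Z}$ and $f$ each take at most $r$ values on the orbit of $z$.

### Previously known results

Dranishnikov and Levin proved the following [DL, Theorems A, B and 3.4].

**Theorem A.** *There is a free $\mathbb Z$-action by isometries on a compact metric space that does not embed equivariantly in the shift $([0,1]^k)^{\mathbb Z}$ for any $k$.*

**Theorem B.** *For every prime $p$ there is a sequence $(n_i)$ such that, for every $k\geq1$ and every $f:X\to\mathbb R^k$, the maps $f^{\mathbb Z}$ and $f$ take at most $p^{k-1}$ values on some orbit.*

**Theorem C.** *For every prime $p$ and all positive integers $l_0,l_1,\dots$ there is a sequence $(n_i)$ such that, for every $q\geq0$ and every $f:X\to\mathbb R^{l_q}$, the maps $f^{\mathbb Z}$ and $f$ take at most $p^q$ values on some orbit.*

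Their proof uses the equivariant Sullivan conjecture, a theorem of Carlsson, Dwyer–Miller–Neisendorfer and Lannes. It also uses Bousfield–Kan completions of $G$-complexes, their fixed-point sets, and equivariant lifting through towers of fibrations. It gives no bound on the $n_i$. To my knowledge it is the only previous proof. The later work of Meyerovitch [Me] and Shi [Sh] on shift embeddability quotes the theorem from [DL].

### What is new

We give a short direct proof of the following explicit statement, which implies Theorems A, B and C.

**Theorem 1.** *Let $h\ge2$ be an integer, and suppose that $n_i\ge p^{hi}$ for all $i$. Let $q\ge0$ and $1\le l\le p^{(h-1)(q+1)}$ be integers. Then for every $f:X\to\mathbb C^l$ there is a point $z\in X$ such that $f^{\mathbb Z}(z)$ is $p^q$-periodic.*

The case $h=2$ shows that **Theorems A and B hold with $n_i=p^{2i}$, and that the bound $p^{k-1}$ in Theorem B can be lowered to $k$.** The range of $l$ in Theorem 1 is optimal up to a factor $p/(p-1)$; see Section 5. We treat only $\mathbb Z$-actions, not the extension to other groups outlined in [DL, §6].

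Proving Borsuk–Ulam theorems with Euler classes is a classical method. See Munkholm [Mu] for K-theory, Munkholm–Nakaoka [MN] for formal group laws, and Turygin [Tu] for products of spheres. As [DL, §6] explains, the known Euler class methods do not handle products of spheres on which the orders of the rotations are unbounded. The new observation is that Morava K-theory of height $2$ does.

The spaces $X$ and the reduction to finite products come from [DL], but we use no result of that paper. Step 1 below extends the standard Gysin computation of the Morava K-theory of a cyclic group [RW].

## 2. The tool

Fix $p$ and $h$, and let $K=K(h)$ be Morava K-theory of height $h$. This is a multiplicative, complex-oriented cohomology theory with coefficient ring $K^*=\mathbb F_p[v,v^{-1}]$. Thus every complex vector bundle $\xi$ over a compact manifold $Y$ has an Euler class $e(\xi)\in K^*(Y)$, natural under pullback. We use only the following textbook properties.

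**(K1) Whitney formula and Gysin sequence.** We have $e(\xi\oplus\eta)=e(\xi)e(\eta)$. If $S(\xi)$ is the sphere bundle of $\xi$, the kernel of $K^*(Y)\to K^*(S(\xi))$ is the ideal generated by $e(\xi)$. In particular, $e(\xi)=0$ if $\xi$ has a nowhere-zero section.

**(K2) Projective space.** $K^*(\mathbb{CP}^{D-1})=K^*[x]/(x^D)$, where $x=e(L)$ and $L$ is the hyperplane bundle.

**(K3) Tensor powers.** For a line bundle $\lambda$ and an integer $j\geq1$, the Euler class of $\lambda^j=\lambda^{\otimes j}$ is a power series in $e(\lambda)$ over $K^*$, of the form $j\,e(\lambda)+\text{higher terms}$. For $j=p$,

$$e(\lambda^p)=v\,e(\lambda)^{p^h}.$$

Everything except the last formula holds in any complex-oriented theory; see [Ad, Part II] and [Ru, Chapters V and VII]. The last formula is part of the definition of the formal group law of $K(h)$. For the construction of $K(h)$ at all primes, see [Wü] or [St, §2].

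For $p=2$ the product on $K$ is not commutative. This does not affect us, because $v$ and all Euler classes come from complex cobordism and are therefore central.

Write $\doteq$ for equality up to a unit factor. If $j\geq1$ and $p^s$ is the largest power of $p$ dividing $j$, then in $K^*[x]/(x^D)$

$$e(L^j)\doteq x^{p^{hs}}.\tag{1}$$

Indeed, write $j=p^su$. By (K3), $e(L^u)=x\cdot(u+\text{a nilpotent element})\doteq x$. Now apply the formula for $e(\lambda^p)$ a total of $s$ times.

## 3. Proof of Theorem 1

Let $X_i=S_1\times\dots\times S_i$, with $X_0$ a point. Fix $m>q$. In Steps 1–3 we prove the conclusion for maps $f:X_m\to\mathbb C^l$.

Let $G\subset S^1$ be the group of $p^m$-th roots of unity. For $1\le i\le m$ write $\zeta_i=\zeta_m^{a_i}$ with $0<a_i<p^m$. The largest power of $p$ dividing $a_i$ is $p^{m-i}$. Let $g\in G$ act on $S_i$ as multiplication by $g^{a_i}$. Then $\zeta_m$ acts on $X_m$ as $T$.

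Put $D=p^{hm}$. Let $\Sigma$ be the unit sphere of $\mathbb C^D$ with the scalar action of $S^1$, and let $B=\Sigma/S^1=\mathbb{CP}^{D-1}$. The closed manifolds $M_i=(\Sigma\times X_i)/G$ form a tower

$$M_m\to M_{m-1}\to\dots\to M_0\to B.$$

Call the composite $\pi$. The bundle $L^j$ over $B$ is $(\Sigma\times\mathbb C)/S^1$, where $g$ acts on $\mathbb C$ by $g^j$. Its pullback to $M_i$ is $(\Sigma\times X_i\times\mathbb C)/G$.

**Step 1. The map $\pi^*:K^*(B)\to K^*(M_m)$ is injective.**

The map $Gw\mapsto[w,1]$ identifies $M_0=\Sigma/G$ with the circle bundle of $L^{p^m}$. For $i\ge1$, the space $M_i$ is the sphere bundle of the pullback of $(L^{a_i})^{\oplus n_i}$ to $M_{i-1}$. Since $n_ip^{h(m-i)}\ge D$, formula (1) gives

$$e(L^{p^m})\doteq x^D=0,\qquad e\big((L^{a_i})^{\oplus n_i}\big)\doteq x^{n_ip^{h(m-i)}}=0.$$

So each map in the tower is a sphere bundle with zero Euler class. By (K1), each induces an injection on $K^*$.

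**Step 2. A nonzero Euler class.**

Let

$$J=\{\,j:\ 0<j<p^m,\ \ p^{m-q}\nmid j\,\},\qquad V=\bigoplus_{j\in J}(L^j)^{\oplus l}.$$

For $j\in J$, the largest power of $p$ dividing $j$ is $p^{m-i}$ for some $i$ with $q<i\le m$. Each such $i$ occurs for exactly $(p-1)p^{i-1}$ values of $j$. By (1), $e(V)\doteq x^d$, where

$$d=l\sum_{i=q+1}^m(p-1)\,p^{i-1}\,p^{h(m-i)}.$$

Since $l\le p^{(h-1)(q+1)}$ and $h\ge2$,

$$\frac dD=\frac{p-1}{p}\sum_{i=q+1}^m l\,p^{-(h-1)i}\ \le\ \frac{p-1}{p}\sum_{r=0}^{m-q-1}p^{-(h-1)r}\ <\ \frac{p-1}{p}\sum_{r=0}^{\infty}p^{-r}=1.\tag{2}$$

Hence $e(V)\ne0$ by (K2). By Step 1, $e(\pi^*V)\ne0$. Therefore every section of $\pi^*V$ has a zero.

**Step 3. Fourier expansion.**

Given $f:X_m\to\mathbb C^l$, put

$$\hat f_j(z)=p^{-m}\sum_{g\in G}g^{-j}f(g\cdot z)\qquad(0\le j<p^m).$$

Then $f=\sum_j\hat f_j$ and $\hat f_j(g\cdot z)=g^j\hat f_j(z)$. The second identity shows that

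$$[w,z]\longmapsto\big[w,z,(\hat f_j(z))_{j\in J}\big]$$

is a well-defined section of $\pi^*V$. By Step 2, there is $z\in X_m$ with $\hat f_j(z)=0$ for all $j\in J$. For this $z$,

$$f(T^tz)=\sum_{p^{m-q}\,\mid\, j}\zeta_m^{jt}\,\hat f_j(z),$$

and every term on the right is $p^q$-periodic in $t$.

**Step 4. Passing to the limit.**

Let $f:X\to\mathbb C^l$, and fix $b\in X$. By uniform continuity, the maps

$$f_m(z)=f(z_1,\dots,z_m,b_{m+1},b_{m+2},\dots)$$

converge uniformly to $f$. Each $f_m$ factors through the equivariant surjection $X\to X_m$. So for every $m>q$, Step 3 gives $z^{(m)}\in X$ with

$$f_m(T^{t+p^q}z^{(m)})=f_m(T^tz^{(m)})\qquad\text{for all }t\in\mathbb Z.$$

Let $z$ be the limit of a convergent subsequence of $(z^{(m)})$. Then $f(T^{t+p^q}z)=f(T^tz)$ for all $t$. ∎

## 4. Proofs of Theorems A, B and C

**Theorem B.** Take $n_i=p^{2i}$. Given $f:X\to\mathbb R^k\subset\mathbb C^k$, choose $q$ with $p^q\le k<p^{q+1}$. Theorem 1 with $h=2$ gives an orbit on which $f^{\mathbb Z}$ and $f$ take at most $p^q\le k\le p^{k-1}$ values. ∎

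**Theorem A.** Take the same $X$. Every equivariant map $X\to([0,1]^k)^{\mathbb Z}$ equals $f^{\mathbb Z}$, where $f$ is its zeroth coordinate. By Theorem B it takes finitely many values on some orbit. All orbits are infinite, so it is not injective. ∎

**Theorem C.** Choose integers $h_q\ge2$ with $p^{h_q-1}\ge p^ql_q$, and put

$$n_i=\max_{0\le q<i}p^{h_q(i-q)}.$$

Fix $q$ and $f:X\to\mathbb R^{l_q}$. Write $X=X_q\times X'$, where $X'=\prod_{i\ge1}S_{q+i}$. Then $T^{p^q}=\mathrm{id}\times T'$, where $T'$ multiplies $S_{q+i}$ by the primitive $p^i$-th root of unity $\zeta_{q+i}^{p^q}$. Since $n_{q+i}\ge p^{h_qi}$, Theorem 1 applies to $(X',T')$ with $h=h_q$.

Fix $b\in X_q$ and define

$$F:X'\to\mathbb C^{p^ql_q},\qquad F(y)=\big(f(T^r(b,y))\big)_{0\le r<p^q}.$$

Since $p^ql_q\le p^{h_q-1}$, the period-one case of Theorem 1 shows that $F$ is constant on the $T'$-orbit of some point $y$. So $f(T^{r+tp^q}(b,y))$ is independent of $t$ for each $0\le r<p^q$. That is, $f^{\mathbb Z}(b,y)$ is $p^q$-periodic. ∎

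## 5. Two remarks

Neither remark is needed for the proofs above.

**Sharpness.** Take $n_i=p^{hi}$, and suppose that $l\ge\frac p{p-1}\,p^{(h-1)(q+1)}$. We show that the conclusion of Theorem 1 then fails.

Let $U$ be the set of integers $0<j<p^{q+1}$ prime to $p$. Then $l|U|\ge n_{q+1}$, so we can label the coordinates of $z_{q+1}$, padded with zeros, as $w_{a,j}$ with $1\le a\le l$ and $j\in U$. Let $f:X\to\mathbb C^l$ have $a$-th coordinate $\sum_{j\in U}w_{a,j}^{\,j}$. If $f^{\mathbb Z}(z)$ were $p^q$-periodic, then with $\zeta=\zeta_{q+1}$ we would have

$$\sum_{j\in U}\zeta^{jt}\,(\zeta^{jp^q}-1)\,w_{a,j}^{\,j}=0\qquad\text{for all }a\text{ and }t.$$

By linear independence of characters, every $w_{a,j}$ would vanish. This contradicts $\|z_{q+1}\|=1$.

**Why height two.** There are about $p^i$ characters of $G$ of order $p^i$, and each contributes $l\,p^{-hi}$ to the ratio $d/D$ in (2). The total stays bounded as $m\to\infty$ exactly when $h\ge2$.

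Complex K-theory has height one, and its Euler class does vanish for large $m$, whatever the sequence $(n_i)$. To see this, take $q=0$ and $l=1$. Let $\chi$ be the standard character of $G$, and let $\psi=\chi^{a_1}$. In the representation ring of $G$, the relevant Euler class is

$$\prod_{0<j<p^m}(1-\chi^j)=\Big(\prod_{0<j<p}(1-\psi^j)\Big)^m.$$

The equality holds because both sides equal $p^m$ at the generators of $G$ and $0$ elsewhere. The right side is divisible by $(1-\psi)^m$, while $(1-\psi)^{n_1}$ vanishes in the equivariant K-theory of $S_1$. So this Euler class vanishes on $X_m$ once $m\ge n_1$.
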